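\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}

\title{Procurement Auctions under Matroid Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study procurement auctions in which an auctioneer with a monotone submodular valuation buys from sellers with private costs, and the winners must be independent in a matroid. We seek efficient mechanisms that are incentive compatible (IC), are individually rational (IR), and leave a non-negative auctioneer surplus (NAS). For a cardinality constraint, Deng et al.\ showed that a greedy rule admitting such a mechanism attains the bi-criteria welfare guarantee $(1-e^{-\beta},\beta+o(1))$. For matroids, even partition matroids, their approach gives only $(\beta/(1+\beta),\beta)$, which is $(1/2,1)$ at $\beta=1$.

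We obtain $(0.566,1)$ for every matroid. For every partition matroid and every $\beta\le1/2$, we obtain the optimal guarantee $(1-e^{-\beta},\beta)$, up to an arbitrarily small sampling error. These mechanisms are randomized: IR holds in every realization, while IC and NAS hold in expectation. For $q$-fold matroid unions we give a deterministic mechanism that is within $O(1/q)$ of optimal for all $\beta\in[0,1]$ simultaneously. Whether the entire optimal frontier is attainable for every matroid remains open.
\end{abstract}

\section{Introduction}

In a procurement auction, an auctioneer collects bids from a set $\N$ of sellers and decides whose services to buy. Seller $i$ has a private cost $c_i$, the auctioneer has a monotone submodular valuation $f$, and buying from $S$ generates welfare $f(S)-c(S)$, where $c(S)=\sum_{i\in S}c_i$. The choice of $S$ is often restricted. For example, a buyer may have a limited number of contracts for each region or product category. Such quotas form a partition matroid, and general matroids capture richer restrictions.

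Since welfare is a difference of two terms, it is approximated in the bi-criteria sense: an $(\alpha,\beta)$-approximation has welfare at least $\alpha f(O)-\beta c(O)$ for every permitted set $O$. When costs are public, the problem is well understood. Following Sviridenko et al.~\cite{SVW}, Feldman~\cite{Fel} essentially obtained $(1-e^{-\beta},\beta)$ for every matroid and every $\beta\in[0,1]$, and this frontier cannot be improved in polynomial time~\cite{Fel,BF}.

Deng et al.~\cite{DKM} brought these guarantees to strategic sellers. They proved that, under a cardinality constraint $k$, the distorted greedy algorithm of Harshaw et al.~\cite{HFWK} is a $(1-e^{-\beta},\beta+1/k)$-approximation for all $\beta\in[0,1]$. They also showed how to turn greedy algorithms into mechanisms that satisfy IC, IR, and NAS. That transformation needs each selection to be integral and final, so it does not apply to the optimal algorithms for matroids. To our knowledge, the best mechanisms available for matroids come from cost-scaled greedy algorithms (see~\cite{NET} and \cite[Section~4.1]{DKM}), which give $(\beta/(1+\beta),\beta)$.

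The obstacle is feedback. An optimal algorithm for matroids returns to the same seller many times. A lower bid can win an early round, change what the other sellers receive, and thereby lose later rounds. This threatens IC. It also threatens NAS, because a seller's payment depends on executions in which her marginal value may be far larger than in the actual one.

\subsection{Our Results}

On the optimization side, Section~\ref{sec:alg} gives two algorithms designed to limit this feedback. The first is a greedy algorithm that works in layers and gives each seller a fractional weight at most once. The second adapts the Poisson exchange process of Ganz Rozenman et al.~\cite{GKSS}, adding a late start and a reserve price.

On the mechanism design side, Section~\ref{sec:mech} extends the framework of~\cite{DKM} to selections that are fractional or revocable. The idea is that the least a seller receives after winning a round should be at least the most she can receive after losing it. We obtain the following mechanisms, all satisfying IC, IR, and NAS.
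\begin{itemize}
\item \textbf{Every matroid} (Theorem~\ref{thm:matroid}). We improve $(1/2,1)$ to $(0.566,1)$. More generally, for a value coefficient $\alpha\le0.566$, the cost coefficient drops from $\alpha+\alpha^2+\alpha^3+\cdots$ to $\alpha+\alpha^2+\alpha^4+\alpha^8+\cdots$.
\item \textbf{Every partition matroid} (Theorem~\ref{thm:partition}). We attain the optimal guarantee $(1-e^{-\beta},\beta)$ for each $\beta\le1/2$, with no error term depending on the quotas. A single mechanism attains it for all $\beta\le2/5$. With unit quotas we also obtain $(0.595,1)$.
\item \textbf{Matroid unions} (Theorem~\ref{thm:union}). For the $q$-fold union of any matroid, a deterministic mechanism attains $(1-e^{-\beta q/(q+1)},\beta)$ for all $\beta\in[0,1]$. A cardinality constraint $k$ is the $k$-fold union of a rank-one matroid, so this generalizes the guarantee of~\cite{DKM} with an error of the same order.
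\end{itemize}
The first two results lose an arbitrarily small $\eps$ in the value coefficient, which the numerical constants already absorb. They use randomization, and their IC and NAS properties hold in expectation, which is weaker than what~\cite{DKM} obtain for greedy algorithms. We do not reach $(1-1/e,1)$ for every matroid. Further related work appears in Appendix~\ref{apx:related}.

\section{Preliminaries}

There are $n$ sellers with costs $c_i\ge0$ and bids $b_i\ge0$. The valuation $f:2^\N\to\mathbb R_{\ge0}$ is monotone and submodular with $f(\emptyset)=0$, and $f(i\mid S)=f(S\cup\{i\})-f(S)$. A mechanism outputs a possibly random set $S$, which is always independent in a public matroid $\M$, and payments $p_i\ge0$. Seller $i$ has utility $p_i-c_i\one[i\in S]$. The mechanism is \emph{feasible} if it has the following three properties.
\begin{itemize}
\item IC: for all bids of the others, bidding $c_i$ maximizes the expected utility of $i$.
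\item IR: a truthful seller has non-negative utility in every realization.
\item NAS: $\E[\sum_ip_i]\le\E[f(S)]$ for every bid profile.
\end{itemize}
Expectations are over the mechanism's coins only. An algorithm or mechanism is an \emph{$(\alpha,\beta)$-approximation} if, under truthful bids, $\E[f(S)-c(S)]\ge\alpha f(O)-\beta c(O)$ for every independent set $O$, including $O=\emptyset$. Bodek and Feldman~\cite[Theorem~1.1]{BF} proved that, for every $\beta\ge0$ and $\eps>0$, no polynomial-time algorithm with a value oracle is a $(1-e^{-\beta}+\eps,\beta)$-approximation, even when all sets are independent.

A \emph{partition matroid} divides $\N$ into parts $P$ with quotas $1\le k_P\le|P|$ and requires $|S\cap P|\le k_P$. The independent sets of the \emph{$q$-fold union} of a matroid $\M_0$ are the unions of $q$ independent sets of $\M_0$.

For $\bm x\in[0,1]^\N$, let $R(\bm x)$ contain each $i$ independently with probability $x_i$, and let $F(\bm x)=\E[f(R(\bm x))]$. The derivative $\partial_iF$ is non-negative, non-increasing in $\bm x$, and independent of $x_i$. Since $\E[f(i\mid R(\bm x))]=(1-x_i)\partial_iF(\bm x)$, monotonicity and submodularity give
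\begin{equation}\label{eq:cert}
f(O)\le F(\bm x)+\sum_{o\in O}(1-x_o)\,\partial_oF(\bm x).
\end{equation}

Our algorithms access $f$ through \emph{estimates} $w_i(\bm x)\in[0,f(\{i\})]$ that are non-increasing in $\bm x$ and do not depend on the bids. The estimates are \emph{$\eps$-accurate} if
\[
\partial_iF(\bm x)-\tfrac{\eps}{n}f(\{i\})\le w_i(\bm x)\le\partial_iF(\bm x)\qquad\text{for all $i$ and $\bm x$.}
\]
When $F$ can be computed, as for explicit coverage functions, we take $w_i=\partial_iF$ and $\eps=0$. Otherwise we use the following lemma, proved in Appendix~\ref{apx:alg}.

\begin{lemma}\label{lem:sample}
Given a value oracle and $\eps,\delta\in(0,1)$, one can sample estimates that are $\eps$-accurate with probability at least $1-\delta$ and can be evaluated in time $\mathrm{poly}(n,1/\eps,\log(1/\delta))$.
\end{lemma}

This sampling is done once, before any bid is seen, and $\delta$ may be exponentially small. IC and IR hold for every sample. The NAS and welfare statements below assume accurate estimates, and then hold for all bid profiles.

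\section{Submodular Optimization Algorithms}\label{sec:alg}

Both algorithms proceed in \emph{rounds}. In each round, sellers are ranked by a score and at most one of them is \emph{admitted}. Ties follow a fixed order. Only admitted sellers can be selected, but admission does not guarantee selection.

\subsection{Layered Greedy}

Let $\M$ be the $q$-fold union of a matroid $\M_0$ given by an independence oracle. Taking $q=1$ covers all matroids. Fix weights $1\ge a_1\ge\dots\ge a_m>0$ with $\sum_ja_j\le q$, and define
\[
h_j=\frac{a_j}{q},\qquad d_j=\prod_{\ell=j}^m\frac1{1+h_\ell},\qquad \alpha_j=1-d_j,\qquad\beta_j=\sum_{\ell=j}^mh_\ell,
\]
so that $d_{m+1}=1$ and $\alpha_{m+1}=\beta_{m+1}=0$.

\begin{algorithm}[h]
\caption{Layered greedy}\label{alg:layer}
$\bm x=\bm 0$\;
\For{$j$ from $1$ to $m$}{
$B_j=\emptyset$\;
\While{some $i$ has $x_i=0$, $B_j\cup\{i\}$ independent in $\M_0$, and score $d_jw_i(\bm x)-b_i>0$}{
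Admit such an $i$ of highest score: add it to $B_j$ and set $x_i=a_j$\;
}}
\Return{a random independent set $S$ of $\M$ with marginals $\bm x$ and $\E[f(S)]\ge F(\bm x)$}\;
\end{algorithm}

The last step is randomized pipage or swap rounding~\cite{CCPV,CVZ}, which produces such a set in polynomial time from any point of the matroid polytope. With $q=m=a_1=1$, the algorithm is cost-scaled greedy~\cite{NET}. Building a fractional solution from greedy layers goes back to Badanidiyuru and Vondr\'ak~\cite{BV}, and the multipliers $d_j$ follow the distortion idea of~\cite{Fel,HFWK}. The difference here is that a seller may join only one layer. A seller of the optimal solution can therefore be stuck at a small weight. The next theorem identifies weights for which this causes no loss.

\begin{theorem}\label{thm:layer}
Suppose $a_j\alpha_j\ge\alpha_{j+1}$ for all $j\le m$. With $\eps$-accurate estimates, Algorithm~\ref{alg:layer} is an $(\alpha_J-\eps,\beta_J)$-approximation simultaneously for all $J\in\{1,\dots,m+1\}$.
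\end{theorem}

The proof is in Appendix~\ref{apx:alg}. For $q=1$, the condition is met when each weight is the square of the preceding one.

\subsection{Poisson Exchange with Reserve Prices}

Now let $\M$ be a partition matroid. Give each part $P$ a total of $k_P$ \emph{slots}, each empty or occupied by a seller of $P$. A seller may occupy several slots. If $i$ occupies $n_i$ slots at time $t$, put $x_i(t)=1-(1-t)^{n_i}$. Let $\bm x^j(t)$ be the same vector computed with slot $j$ empty. The parameters are a starting time $t_0$ and a reserve function $r$ with $e^{t-1}\le r(t)\le1$.

\begin{algorithm}[h]
\caption{Poisson exchange with reserve prices}\label{alg:poisson}
Start with empty slots, each having an independent Poisson clock of rate $1/t$ on $(t_0,1]$\;
\For{each ring in order of time, say of slot $j$ of part $P$ at time $t$}{
Empty slot $j$; with probability $t$, bar its former occupant from this round\;
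Dismiss every $i\in P$ with $b_i\ge r(t)\,w_i(\bm x^j(t))$ from this and all later rounds\;
Give each $i\in P$ that is neither barred nor dismissed the score $(1-x^j_i(t))\big(e^{t-1}w_i(\bm x^j(t))-b_i\big)$\;
List the $k_P$ sellers with the highest positive scores, padding with blanks if there are fewer\;
Draw a uniform entry of the list; if it is a seller, admit her to slot $j$\;
}
\Return{the set $S$ of occupants at time $1$}\;
\end{algorithm}

A dismissed seller keeps any slot she holds until that slot rings. For $t_0\ge1/2$, the expected number of rounds is at most $n\ln2$. The clocks and the time-scaled vector $\bm x(t)$ are due to Ganz Rozenman et al.~\cite{GKSS}. The factor $e^{t-1}$ is from~\cite{Fel}. Barring the occupant makes the allocation grow as in measured continuous greedy~\cite{FNS}; a related device appears in~\cite{KOSS}. The late start will give IC and the reserve price will give NAS.

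Let $\bar r(t)=(1-e^{t-1})/(1-t)$ be the average of $e^{s-1}$ over $s\in[t,1]$. When all quotas are $1$, we may also add an \emph{opening phase}: at time $t_0=1/2$, run one round for each slot in a fixed order, with $e^{t-1}$ in the score replaced by $\frac23e^{-1/2}$.

\begin{theorem}\label{thm:poisson}
With $\eps$-accurate estimates, Algorithm~\ref{alg:poisson} has the following guarantees.
\begin{enumerate}
\item[(a)] For $\beta\in[0,1/2]$, $t_0=1-\beta$ and $r=\bar r$, it is a $(1-e^{-\beta}-\eps,\beta)$-approximation.
\item[(b)] For $t_0=3/5$ and $r\equiv1$, it is a $(1-e^{-\beta}-\eps,\beta)$-approximation for all $\beta\in[0,2/5]$.
\item[(c)] For unit quotas, $t_0=1/2$, $r=\bar r$ and the opening phase, it is a $(1-\frac23e^{-1/2}-\eps,1)$-approximation.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{apx:alg}. Its main point is that dismissals are free. A seller's marginal value can jump up when a slot is emptied, but it does not increase in expectation.

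\section{A Mechanism Design Framework}\label{sec:mech}

Fix the bids of all sellers other than $i$, and let $y_i(z)$ be the probability that $i$ is selected when she bids $z$. In both algorithms, $y_i(z)=0$ for $z\ge f(\{i\})$. We consider algorithms with this property that satisfy the following assumption.

\begin{assumption}\label{ass}
For every bid profile $\bm b$:
\begin{enumerate}
\item For all $i$ and $z>b_i$, the executions on $\bm b$ and $(z,\bm b_{-i})$ can be coupled round by round so that they admit the same sellers until they \emph{split}, meaning that the first admits $i$ and the second does not. If they never split, their outputs agree.
\item Conditioned on the history up to and including a split, $i$ is at least as likely to be selected in the first execution as in the second.
\item The execution on $\bm b$ determines non-increasing functions $\psi_i\ge0$ such that $y_i(z)\le\E[\psi_i(z)]$ for all $i$ and $z\ge b_i$, and $\sum_i\E\int_0^\infty\psi_i(z)\,dz\le\E[f(S)]$.
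\end{enumerate}
\end{assumption}

Item 1 is the property of greedy algorithms used in~\cite{DKM}. Item 2 is automatic there, since an admitted seller is certainly selected. Item 3 bounds what a seller could obtain with a higher bid. We will charge it to the value she adds when first admitted.

For payments we use the sampling method of Archer et al.~\cite{APTT}. For each $i$ with $b_i<f(\{i\})$, draw $z$ uniformly from $[b_i,f(\{i\})]$, obtain $S^{(i)}$ from an independent execution on $(z,\bm b_{-i})$, and pay
\begin{equation}\label{eq:pay}
p_i=b_i\one[i\in S]+\big(f(\{i\})-b_i\big)\one[i\in S^{(i)}].
\end{equation}
All other sellers are paid $0$. Note that this rule may pay a seller who is not selected.

\begin{theorem}\label{thm:frame}
An algorithm satisfying Assumption~\ref{ass}, with the payments \eqref{eq:pay}, is a feasible mechanism. Algorithm~\ref{alg:layer} satisfies the assumption, and so does Algorithm~\ref{alg:poisson} in each setting of Theorem~\ref{thm:poisson}.
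\end{theorem}

Together with Section~\ref{sec:alg}, this gives our main results. All proofs are in Appendix~\ref{apx:mech}.

\begin{theorem}\label{thm:matroid}
Let $\eps>0$, and let $\gamma\in(0,1)$ satisfy $\beta:=\sum_{j\ge0}\gamma^{2^j}\le1$. For every matroid there is a polynomial-time feasible mechanism that is a $(\gamma-\eps,\beta)$-approximation. In particular, there is one that is a $(0.566,1)$-approximation.
\end{theorem}

\begin{theorem}\label{thm:partition}
For every partition matroid, every $\beta\in[0,1/2]$ and every $\eps>0$, there is a feasible mechanism with polynomial expected running time that is a $(1-e^{-\beta}-\eps,\beta)$-approximation. One such mechanism works for all $\beta\in[0,2/5]$ simultaneously. Given an oracle for $F$, one may take $\eps=0$. If all quotas are $1$, there is also such a mechanism with guarantee $(0.595,1)$.
\end{theorem}

\begin{theorem}\label{thm:union}
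For the $q$-fold union of any matroid, there is a deterministic feasible mechanism, running in time $\mathrm{poly}(n,q)$, that is a $(1-e^{-\beta q/(q+1)},\beta)$-approximation simultaneously for all $\beta\in[0,1]$.
\end{theorem}

Small values of $\beta$ matter when margins are thin. The bound $(1-e^{-\beta})f(O)-\beta c(O)$ is maximized at $\beta=\ln(f(O)/c(O))$. Hence the range $\beta\le1/2$ contains the best point of the entire frontier whenever $c(O)\ge0.607f(O)$.

\section{Conclusion}

We gave feasible procurement auctions that beat the greedy guarantee for every matroid, and that match the best possible algorithms on half of the frontier for partition matroids. We have neither proved nor disproved that $(1-e^{-\beta}-\eps,\beta)$ is attainable for every matroid and every $\beta\le1$. Our argument for the exchange process does not extend that far. Its IC proof needs $\beta\le e^{-\beta}$, and in a general matroid a bid can change the exchanges made by other sellers without its owner being admitted.

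\appendix

\section{Related Work}\label{apx:related}

\paragraph{Budget-feasible Mechanism Design.} Singer~\cite{Sin} initiated the study of procurement under a bound on the total payment. Cui et al.~\cite{CHSX} and Eden et al.~\cite{EGKT} recently considered welfare objectives in that model. Their constraint is on the payments, whereas ours is on the set of winners.

\paragraph{Reduction from Algorithm Design to Mechanism Design.} Prior-free black-box transformations face strong lower bounds even for single-parameter agents~\cite{CIL,Suk}. For matroid rank sum valuations, Dughmi~\cite{Dug} obtains truthfulness in expectation for public projects by optimizing a concave rounding objective. That concavity fails for general submodular functions, and we do not use it.

\section{Omitted Details from Section~\ref{sec:alg}}\label{apx:alg}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Let $\eta=\eps/n$. Draw $N$ independent uniform vectors $\bm u\in[0,1]^\N$, and let $v_i(\bm x)$ be the average of $f(i\mid\{\ell\ne i:u_\ell<x_\ell\})$ over them. This function is non-increasing, has mean $\partial_iF(\bm x)$, and averages terms in $[0,f(\{i\})]$. Take the grid of mesh $1/\lceil4n/\eta\rceil$. By Hoeffding's inequality and a union bound, for $N=O(\eta^{-2}(n\log(2n/\eta)+\log(1/\delta)))$, with probability at least $1-\delta$ we have $|v_i-\partial_iF|\le\eta f(\{i\})/4$ for all $i$ at all grid points.

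Every $\bm x$ lies coordinatewise between two grid points at $\ell_1$-distance at most $\eta/4$. Their values of $\partial_iF$ differ by at most $\eta f(\{i\})/4$. By monotonicity, $|v_i-\partial_iF|\le\eta f(\{i\})/2$ everywhere. Set $w_i=\max\{0,v_i-\eta f(\{i\})/2\}$.
\end{proof}

In the rest of this appendix, $\bm b=\bm c$ and $O$ is a fixed independent set. Put $\tilde c_i=c_i+\frac\eps nf(\{i\})$. For every $d\in[0,1]$,
\begin{equation}\label{eq:est}
d\,\partial_iF(\bm x)-\tilde c_i\ \le\ d\,w_i(\bm x)-c_i\ \le\ d\,\partial_iF(\bm x)-c_i.
\end{equation}
Since $\tilde c(O)\le c(O)+\eps f(O)$, a welfare bound of $\alpha f(O)-\beta\tilde c(O)$ with $\beta\le1$ implies an $(\alpha-\eps,\beta)$-approximation.

\subsection{Layered Greedy Analysis}

We first check that the final vector can be rounded. For $T'\subseteq T\subseteq\N$,
\[
\sum_{i\in T}x_i\le|T\setminus T'|+\sum_ja_j|B_j\cap T'|\le|T\setminus T'|+q\cdot\mathrm{rank}_{\M_0}(T').
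\]
By the matroid union theorem, the minimum of the right side over $T'$ is $\mathrm{rank}_\M(T)$. Hence $\bm x$ is in the polytope of $\M$.

Let $\bm x^{(j)}$ be the vector after layer $j$, and let $F_j=F(\bm x^{(j)})$, with $F_0=0$. For an admitted seller $i$, let $e_i$ be the value of $\partial_iF$ at her admission. Multilinearity gives $F_j-F_{j-1}=a_j\sum_{i\in B_j}e_i$. Define
\[
G_j=a_j\sum_{i\in B_j}(d_je_i-c_i),\qquad E_j=\sum_{o\in O\cap B_j}e_o,\qquad U_j=\sum_{o\in O\setminus(B_1\cup\dots\cup B_j)}\partial_oF(\bm x^{(j)}).
\]

\begin{lemma}\label{lem:layer}
For every $j$, we have $G_j\ge0$ and $G_j\ge h_j\big(d_j(E_j+U_j)-\tilde c(O)\big)$.
\end{lemma}

\begin{proof}
Let $A\ge0$ be the sum of the scores at which the members of $B_j$ were admitted. By \eqref{eq:est}, $G_j\ge a_jA$. Let $O'=O\setminus(B_1\cup\dots\cup B_{j-1})$. For $o\in O'$, put $s_o=d_je_o-\tilde c_o$ if $o\in B_j$, and $s_o=d_j\partial_oF(\bm x^{(j)})-\tilde c_o$ otherwise. By \eqref{eq:est}, as long as $o$ has not been admitted, her score in layer $j$ is at least $s_o$.

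Let $I\subseteq O'$ be independent in $\M_0$, and let $\lambda>0$. Admission scores are non-increasing within a layer, so the sellers admitted with score at least $\lambda$ form a prefix $B^\lambda$ of $B_j$. Every $o\in I$ with $s_o\ge\lambda$ is spanned by $B^\lambda$, since otherwise another seller would have been admitted with score at least $\lambda$ after this prefix. Hence $|\{o\in I:s_o\ge\lambda\}|\le|B^\lambda|$. Integrating over $\lambda$ gives $\sum_{o\in I}s_o\le A$.

Partition $O'$ into $q$ such sets $I$. Then $qA\ge\sum_{o\in O'}s_o\ge d_j(E_j+U_j)-\tilde c(O)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:layer}]
Note that $h_jd_j=d_{j+1}-d_j=\alpha_j-\alpha_{j+1}$. Therefore
\[
T_j:=G_j+h_jd_jF_j=d_{j+1}F_j-d_jF_{j-1}-a_jc(B_j),
\]
and $\sum_jT_j=F_m-\sum_ic_ix_i\le\E[f(S)-c(S)]$. Since $\partial_oF(\bm x^{(j)})\le e_o$ for $o\in B_1\cup\dots\cup B_j$, inequality \eqref{eq:cert} gives
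\[
f(O)\le F_j+U_j+\sum_{\ell\le j}(1-a_\ell)E_\ell.
\]
Write $Z_j=a_jE_j-\sum_{\ell<j}(1-a_\ell)E_\ell$. The last display and Lemma~\ref{lem:layer} imply
\[
T_j\ge h_j\big(d_jf(O)-\tilde c(O)\big)+h_jd_jZ_j.
\]
We use this for $j\ge J$. For $j<J$ we use $T_j\ge h_jd_jZ_j$, which follows from $G_j\ge0$ and $F_j\ge a_jE_j\ge Z_j$. Summing,
\[
\sum_jT_j\ge\alpha_Jf(O)-\beta_J\tilde c(O)+\sum_j(\alpha_j-\alpha_{j+1})Z_j.
\]
The coefficient of $E_\ell$ in the last sum is
$(\alpha_\ell-\alpha_{\ell+1})a_\ell-(1-a_\ell)\alpha_{\ell+1}=a_\ell\alpha_\ell-\alpha_{\ell+1}\ge0$.
\end{proof}

\subsection{Poisson Exchange Analysis}

Let $\Hi_t$ be the history up to and including time $t$. The opening phase, if present, is deterministic and belongs to $\Hi_{t_0}$. Let $R_t$ be the set of sellers who, at time $t$, occupy a slot that does not ring in $(t,1]$. These sets increase with $t$, and $R_1=S$. They change only when a slot rings for the last time.

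A clock is silent on $(t,1]$ with probability $\exp(-\int_t^1ds/s)=t$, independently of the other clocks and of the past. Thus, given $\Hi_t$, the set $R_t$ is distributed as $R(\bm x(t))$. The same holds at stopping times, by the strong Markov property.

Let $\pi_t(j,u)$ be the probability, given the history before $t$, that $u$ is admitted if slot $j$ rings at $t$. Let $\nu_t(j,u)$ be the probability that $u$ is not barred in that round. It equals $1-t$ if $u$ occupies $j$, and $1$ otherwise. In both cases, between rings,
\begin{equation}\label{eq:bar}
\nu_t(j,u)\,(1-x^j_u(t))=1-x_u(t).
\end{equation}

\begin{lemma}\label{lem:count}
Let $\tau\in[t_0,1]$ be a stopping time and let $g$ be bounded and measurable. Then
\[
\E\Big[\sum g(t,u,R_{t-})\,\Big|\,\Hi_\tau\Big]=\E\Big[\int_\tau^1\sum_{j,u}\pi_t(j,u)\,\E_{T\sim R(\bm x^j(t))}[g(t,u,T)]\,dt\,\Big|\,\Hi_\tau\Big],
\]
where the left sum is over the times $t>\tau$ at which a slot rings for the last time and admits a seller $u$.
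\end{lemma}

\begin{proof}
Condition on the history up to and including a ring of $j$ at $t$. This ring is the last one of $j$ with probability $t$. Independently, $R_{t-}$ is distributed as $R(\bm x^j(t))$, because it depends only on the future of the other clocks. So we may sum over all rings that admit a seller, giving each the weight $t\,\E_T[g(t,u,T)]$. Rings of $j$ that admit $u$ have intensity $\pi_t(j,u)/t$, and the factors $t$ cancel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
Let $\Phi_t=e^{t-1}f(R_t)-c(R_t)$, so that $\Phi_1$ is the welfare. Between jumps, its derivative is $e^{t-1}f(R_t)$. Its jumps are given by $g(t,u,T)=\one[u\notin T](e^{t-1}f(u\mid T)-c_u)$. By \eqref{eq:est}, the expectation of this quantity over $T\sim R(\bm x^j(t))$ is at least the score of $u$. Lemma~\ref{lem:count} gives
\begin{equation}\label{eq:drift}
\E[\Phi_1]\ge\E[\Phi_{t_0}]+\int_{t_0}^1\E\Big[e^{t-1}F(\bm x(t))+\sum_j\Gamma_j(t)\Big]dt,
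\end{equation}
where $\Gamma_j(t)\ge0$ is the expected score of the entry drawn if $j$ rings at $t$, with blanks scoring $0$.

Let $\tau_o$ be the time at which $o$ is dismissed, or $1$ if she never is, and define
\[
D_o(t)=e^{t-1}(1-x_o(t))\,\partial_oF(\bm x(t))-\tilde c_o=e^{t-1}\E[f(o\mid R_t)\mid\Hi_t]-\tilde c_o.
\]
Consider a slot $j$ of part $P$. Since $|O\cap P|\le k_P$, the total score of its list is at least the total positive score of the members of $O\cap P$ that are not barred and were not dismissed earlier. Dismissals in the round itself do not affect this bound: as $r(t)\ge e^{t-1}$, they remove only sellers whose score would be non-positive. Average over barring, and use \eqref{eq:bar}, \eqref{eq:est} and $\bm x^j(t)\le\bm x(t)$. For almost every $t$,
\[
k_P\Gamma_j(t)\ge\sum_{o\in O\cap P:\,t<\tau_o}(1-x_o(t))\big(e^{t-1}w_o(\bm x^j(t))-c_o\big)\ge\sum_{o\in O\cap P:\,t<\tau_o}D_o(t).
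\]
Summing over slots and applying \eqref{eq:cert},
\begin{equation}\label{eq:integrand}
e^{t-1}F(\bm x(t))+\sum_j\Gamma_j(t)\ge e^{t-1}f(O)-\tilde c(O)-\sum_{o\in O}\one[t\ge\tau_o]D_o(t).
\end{equation}

It remains to bound the last sum. Suppose $o$ is dismissed at time $\tau=\tau_o<1$, and let $\mu$ be the value of $\partial_oF$ at the vector used in that round. By the dismissal rule and \eqref{eq:est}, $\tilde c_o\ge r(\tau)\mu$. That vector is at most $\bm x(\tau)$, and $R_\tau\subseteq R_t$ for $t\ge\tau$. Hence $\E[f(o\mid R_t)\mid\Hi_\tau]\le\mu$, and
\[
\E[D_o(t)\mid\Hi_\tau]\le\big(e^{t-1}-r(\tau)\big)\mu\qquad\text{for }t\ge\tau.
\]
If $r=\bar r$, the right side integrates to $0$ over $[\tau,1]$. If $r\equiv1$, it is non-positive for every $t$.

Now integrate \eqref{eq:integrand} over $[1-\beta,1]$, where $\beta=1-t_0$ if $r=\bar r$, and $\beta\le1-t_0$ is arbitrary if $r\equiv1$. The integrand of \eqref{eq:drift} is non-negative on the remaining interval, so
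\begin{equation}\label{eq:final}
\E[\Phi_1]\ge\E[\Phi_{t_0}]+(1-e^{-\beta})f(O)-\beta\tilde c(O).
\end{equation}
Without an opening phase $\Phi_{t_0}=0$, which proves (a) and (b).

For (c), let $d=\frac23e^{-1/2}$ and $\bm x=\bm x(1/2)$. Each opening round gives weight $1/2$ to a seller of highest positive score in its part, if there is one, and $O$ has at most one seller in each part. By multilinearity, \eqref{eq:est} and \eqref{eq:cert},
\[
dF(\bm x)-\sum_ic_ix_i\ge\frac12\sum_{o\in O}\big(d\,\partial_oF(\bm x)-\tilde c_o\big)\ge\frac d2\big(f(O)-F(\bm x)\big)-\frac12\tilde c(O).
\]
Thus $\E[\Phi_{1/2}]=\frac32dF(\bm x)-\sum_ic_ix_i\ge\frac13e^{-1/2}f(O)-\frac12\tilde c(O)$. Substituting into \eqref{eq:final} with $\beta=1/2$ proves (c).
\end{proof}

\section{Omitted Details from Section~\ref{sec:mech}}\label{apx:mech}

We first bound a seller's prospects in Algorithm~\ref{alg:poisson} from both sides.

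\begin{lemma}\label{lem:floor}
For every bid profile, seller $i$, and stopping time $\tau\in[t_0,1]$,
\[
e^{-(1-\tau)}(1-x_i(\tau))\le\Pr[i\notin S\mid\Hi_\tau]\le1-x_i(\tau).
\]
\end{lemma}

\begin{proof}
For $t\ge\tau$, let $\varphi(t)=\Pr[i\notin R_t\mid\Hi_\tau]=\E[1-x_i(t)\mid\Hi_\tau]$. This function is non-increasing, which gives the upper bound. Lemma~\ref{lem:count} with $g(s,u,T)=\one[s\le t,\,u=i,\,i\notin T]$ shows that $\varphi$ is absolutely continuous and that, almost everywhere,
\[
-\varphi'(t)=\E\Big[\sum_j\pi_t(j,i)(1-x_i^j(t))\,\Big|\,\Hi_\tau\Big].
\]
Only the $k_P$ slots of the part $P$ containing $i$ contribute, and $\pi_t(j,i)\le\nu_t(j,i)/k_P$. By \eqref{eq:bar}, $-\varphi'\le\varphi$. Hence $\varphi(1)\ge e^{-(1-\tau)}\varphi(\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frame}]
\emph{Feasibility.} Items 1 and 2 imply that $y_i$ is non-increasing. The payment \eqref{eq:pay} has expectation $b_iy_i(b_i)+\int_{b_i}^\infty y_i(z)\,dz$, as in~\cite{Mye,AT}. A seller who bids $b_i$ in place of $c_i$ therefore loses $\int_{c_i}^{b_i}(y_i(z)-y_i(b_i))\,dz\ge0$ in expected utility, which proves IC. IR is immediate from \eqref{eq:pay}. By item 3 and the monotonicity of $\psi_i$,
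\[
\sum_i\E[p_i]\le\sum_i\E\Big[b_i\psi_i(b_i)+\int_{b_i}^\infty\psi_i(z)\,dz\Big]\le\sum_i\E\int_0^\infty\psi_i(z)\,dz\le\E[f(S)].
\]

\smallskip\noindent\emph{Algorithm~\ref{alg:layer}.} While two executions agree, all scores other than that of $i$ are equal, and the score of $i$ is higher under the lower bid. The first disagreement must therefore be a split, which gives item 1. After a split in layer $j$, the first execution selects $i$ with probability $a_j$. The second selects her with probability $0$ or $a_\ell$ for some $\ell\ge j$, and $a_\ell\le a_j$. This gives item 2.

For item 3, let $\psi_i=0$ if $i$ is never admitted on $\bm b$. By item 1, she is then never admitted at a higher bid. If she is admitted in layer $j$ with estimate $w$, let $\psi_i(z)=a_j\one[z\le w]$. At a bid $z\ge b_i$ she is not admitted before this round. From this round on, her estimate is at most $w$ and the available weights are at most $a_j$. Hence $y_i(z)\le\psi_i(z)$. Finally, $\int\psi_i=a_jw\le a_je_i$, and the terms $a_je_i$ sum to $F(\bm x)\le\E[f(S)]$.

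\smallskip\noindent\emph{Algorithm~\ref{alg:poisson}, items 1 and 2.} Use the same clocks and barring coins in both executions. While the slots agree, every seller other than $i$ has the same score and dismissal status in both. If $i$ participates in a round of the second execution, she also participates in the first, with a score at least as high. So the two lists are either equal as multisets, or the first is obtained from the second by replacing one entry with $i$. Couple the uniform draws to agree on the common entries. This gives item 1.

Suppose the split occurs at slot $j$ and time $t$. Write $\rho=1-t\le1/2$ and $\zeta=1-x_i^j(t)$. After the round, $1-x_i(t)$ equals $\rho\zeta$ in the first execution and $\zeta$ in the second. This remains true if the split is in the opening phase, since the later opening rounds involve other parts. By Lemma~\ref{lem:floor}, the first execution omits $i$ with probability at most $\rho\zeta$, and the second omits her with probability at least $e^{-\rho}\zeta$. Item 2 follows from $\rho\le1/2\le e^{-\rho}$.

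\smallskip\noindent\emph{Algorithm~\ref{alg:poisson}, item 3.} Again let $\psi_i=0$ if $i$ is never admitted on $\bm b$. Otherwise, let $\sigma_i$ be the time of her first admission and $W_i$ her estimate in that round. Write $\rho=1-\sigma_i$ and $r=r(\sigma_i)$, and define
\[
\psi_i(z)=\begin{cases}1-\rho e^{-\rho}&\text{if }z<e^{-\rho}W_i,\\ 1-e^{-\rho}&\text{if }e^{-\rho}W_i\le z<rW_i,\\ 0&\text{if }z\ge rW_i.\end{cases}
\]
The coupled execution with bid $z\ge b_i$ reaches this round with the same slots, and without having admitted $i$. In the third case she is dismissed by the end of the round and is never selected. In the second case she is not admitted in the round, so $x_i(\sigma_i)=0$. In the first case $1-x_i(\sigma_i)\ge\rho$. By Lemma~\ref{lem:floor}, her conditional selection probability is at most $\psi_i(z)$ in every case. Thus $y_i(z)\le\E[\psi_i(z)]$.

Integrating gives
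\[
\int_0^\infty\psi_i(z)\,dz=W_i\big((1-\rho)e^{-2\rho}+r(1-e^{-\rho})\big).
\]
This is at most $(1-\rho)W_i=\sigma_iW_i$ provided that
\begin{equation}\label{eq:reserve}
r\le(1-\rho)(1+e^{-\rho}).
\end{equation}
For $r=(1-e^{-\rho})/\rho$ and $\rho\le1/2$, inequality \eqref{eq:reserve} follows from $\tanh(\rho/2)\le\rho/2\le\rho(1-\rho)$. For $r=1$ and $\rho\le2/5$, it follows from $e^{-2/5}>2/3$.

It remains to show $\sum_i\E[\sigma_iW_i]\le\E[f(S)]$, where sellers who are never admitted contribute $0$. The value $f(S)$ is $f(R_{t_0})$ plus the non-negative jumps of $f(R_t)$. Condition on the history through a ring of $j$ at time $t$ that admits $i$ for the first time. Then $x_i^j(t)=0$, so, as in Lemma~\ref{lem:count}, the expected jump is $t\,\partial_iF(\bm x^j(t))\ge\sigma_iW_i$. For the opening phase, multilinearity shows that $\E[f(R_{1/2})]=F(\bm x(1/2))$ is at least the sum of $W_i/2$ over the sellers it admits. Summing these bounds proves item 3.
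\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
Run Algorithm~\ref{alg:layer} with $q=1$ and $a_j=\gamma^{2^{j-1}}$, so that $\beta_1=\sum_ja_j\le\beta\le1$. Put $\theta=\gamma^{2^m}$. The identity $(1-a_j)\prod_{\ell=j}^m(1+a_\ell)=1-\theta$ gives
\[
\alpha_j=\frac{a_j-\theta}{1-\theta},\qquad\alpha_{j+1}=\frac{a_j^2-\theta}{1-\theta}\le a_j\alpha_j.
\]
Theorem~\ref{thm:layer} applies, with $\alpha_1\ge\gamma-\theta$. Choose $m$ so that $\theta\le\eps/2$, and use $\eps/2$-accurate estimates. Feasibility follows from Theorem~\ref{thm:frame}. For the last claim, take $\gamma=0.5661$, for which $\beta<0.99994$, and $\eps=10^{-4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
Combine Theorems~\ref{thm:poisson} and~\ref{thm:frame}, and note that $1-\frac23e^{-1/2}>0.5956$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:union}]
Run Algorithm~\ref{alg:layer} with $m=q$ and all $a_j=1$. The vector $\bm x$ stays integral, so value queries give exact estimates and no rounding is needed. The condition of Theorem~\ref{thm:layer} holds because $\alpha_j\ge\alpha_{j+1}$. We obtain the guarantees $\big(1-(1-\frac1{q+1})^\ell,\ \ell/q\big)$ for $\ell=0,\dots,q$.

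Write $\beta q=\ell+\theta$ with an integer $0\le\ell<q$ and $\theta\in[0,1]$. Combining the guarantees for $\ell$ and $\ell+1$ with weights $1-\theta$ and $\theta$ gives cost coefficient $\beta$ and value coefficient
\[
1-\Big(1-\frac1{q+1}\Big)^\ell\Big(1-\frac\theta{q+1}\Big)\ge1-e^{-\beta q/(q+1)}.
\]

Replace \eqref{eq:pay} by its expectation, which is the critical bid for a winner and $0$ for a loser. This preserves feasibility. To compute the critical bid of a winner $i$, run the algorithm without her, counting the end of each layer as a round with winning score $0$. Her critical bid is the maximum of $d_jw_i(\bm x)$ minus the winning score, over the rounds in which $B_j\cup\{i\}$ is independent in $\M_0$.
\end{proof}

\end{document}
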